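\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\SAut{\operatorname{SAut}}
\def\Pic{\operatorname{Pic}}
\def\Spec{\operatorname{Spec}}
\def\Gr{\operatorname{Gr}}
\def\tr{\operatorname{tr}}
\def\adj{\operatorname{adj}}
\def\supp{\operatorname{supp}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\G{{\mathbb G}}
\def\A{{\mathbb A}}
\def\K{{\mathbb K}}

\begin{document}

\title{Flexibility of smooth affine Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth affine Fano threefold is flexible if and only if its boundary del Pezzo surface has degree at least 4. We also prove flexibility of every affine intersection of two quadrics of dimension at least 3 that is smooth at infinity.
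\end{abstract}

\maketitle

\section{Introduction}
We work over an algebraically closed field $\K$ of characteristic zero. An irreducible affine variety $X$ is \emph{flexible} if at each smooth point the vector fields of $\G_a$-actions on $X$ span the tangent space. These vector fields are the locally nilpotent derivations of $\K[X]$. We write $\SAut X$ for the group generated by all $\G_a$-actions. Flexibility has the following global meaning.

\begin{theorem}[{\cite[Theorem 0.1]{AFKKZ}}]\label{afkkz}
An irreducible affine variety $X$ of dimension $\ge2$ is flexible if and only if $\SAut X$ is transitive on the smooth locus $X_{\mathrm{reg}}$. In this case $\SAut X$ is $m$-transitive on $X_{\mathrm{reg}}$ for every $m$.
\end{theorem}

The anticanonical cone over a smooth del Pezzo surface of degree $\ge4$ is flexible, see \cite{AKZ} for degree $\ge6$ and \cite{P} for degrees 4 and 5. In degree $\le3$ it has no nontrivial $\G_a$-action \cite{CPW,KPZ3}. Cones over smooth intersections of two quadrics of higher dimension are flexible by \cite{ST}.

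We consider smooth varieties that have a del Pezzo surface at infinity. By a \emph{smooth affine Fano threefold} we mean a complement $X=V\setminus S$, where $V$ is a smooth projective threefold of Picard number one, $S$ is a smooth prime divisor, and $-(K_V+S)$ is ample. This is the smooth case of the notion studied by Cheltsov, Dubouloz, and Park \cite{CDP}. By adjunction $S$ is a del Pezzo surface. We determine which of these threefolds are flexible.

\begin{theorem}\label{main}
A smooth affine Fano threefold $X=V\setminus S$ is flexible if and only if $K_S^2\ge4$. If $K_S^2\le3$, then $\SAut X$ is trivial.
\end{theorem}

The second assertion is essentially known, see \cite{CDP} and, for affine cubic threefolds, \cite{DK}. The case $K_S^2>5$ is immediate. Our contribution is the case of degrees 4 and 5, which to our knowledge was open. No generality assumption is made on $V$ or $S$. In degree 4 we work in all dimensions and allow singular points. The resulting Theorem \ref{theo4} contains the flexibility of the anticanonical cones of degree 4 from \cite{P} and of the cones over intersections of two quadrics from \cite{ST}. A smooth flexible variety is algebraically elliptic in the sense of Gromov \cite[Appendix]{AFKKZ}. So all our smooth examples are algebraically elliptic, and over $\mathbb C$ they are Oka manifolds.

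The $\G_a$-actions come from cylinders in principal open subsets, as in \cite{KPZ1}. These subsets are given by the classical projections from a line and from a conic, with the center placed at infinity. Projection from a line was used for cones over intersections of two quadrics in \cite{KPZ1,ST}. Theorem \ref{flex} is an affine counterpart of the criterion of Perepechko \cite{P} in terms of transversal coverings. The main difficulty is to verify its hypotheses at every point.

\section{Flexibility and quadric charts}
Let $X$ be an irreducible affine variety of dimension $n\ge3$.

\begin{definition}
A \emph{quadric chart} on $X$ consists of a morphism $y\colon X\to\A^n$ and a polynomial $g$ of degree 2 on $\A^n$, such that the quadratic part of $g$ has rank $\ge3$ and $y$ is an isomorphism over $\{g\ne0\}$. We denote both the chart and the function $g\circ y\in\K[X]$ by $g$.
\end{definition}

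\begin{definition}
A family of quadric charts $\{g_i\}$ is \emph{covering} if for each $p\in X_{\mathrm{reg}}$ there is an index $i$ with $g_i(p)\ne0$ and $d_pg_i\ne0$. It is \emph{transversal} if there is no irreducible hypersurface in $X$ on which all the $g_i$ are constant.
\end{definition}

Let $g$ be a quadric chart. For $e,w\in\K^n$ the constant $\beta(e,w)=\partial_e\partial_wg$ defines a symmetric bilinear form of rank $\ge3$. Given $e,w$ with $\beta(e,e)=\beta(e,w)=0$, put
\[
\delta_{e,w}=(\partial_eg)\,\partial_w-(\partial_wg)\,\partial_e .
\]
For homogeneous $g$ this vector field is linear and generates Eichler transformations. In general $\delta_{e,w}$ kills $g$ and $\partial_eg$, and sends $\partial_wg$ to $\beta(w,w)\partial_eg$. Hence its third power kills all linear functions, and $\delta_{e,w}$ is a locally nilpotent derivation of $\K[\A^n]_g=\K[X]_g$. For large $N$ the derivation $g^N\delta_{e,w}$ preserves $\K[X]$, and it is still locally nilpotent. We say that the resulting $\G_a$-actions on $X$ are \emph{attached} to the chart.

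\begin{lemma}\label{span}
If $g(p)\ne0$ and $d_pg\ne0$, then the vector fields of the attached actions span the hyperplane $\ker d_pg\subset T_pX$.
\end{lemma}
\begin{proof}
Identify $T_pX$ with $\K^n$ by means of $y$, and put $\lambda=d_pg$. Let $\Gamma$ be the set of vectors $e$ with $\beta(e,e)=0$ and $\lambda(e)\ne0$. The isotropic cone of $\beta$ is irreducible and spans $\K^n$. So $\Gamma$ is dense in this cone and spans $\K^n$ too.

For a fixed $e\in\Gamma$ the vectors $\delta_{e,w}(p)=\lambda(e)w-\lambda(w)e$ fill the subspace $\ker\lambda\cap\ker\beta(e,\cdot)$. Suppose that a linear form $\mu\notin\K\lambda$ vanishes on all these subspaces. Then $\beta(e,\cdot)\in\langle\lambda,\mu\rangle$ for every $e\in\Gamma$. Thus $\beta$ has rank $\le2$, which is false.
\end{proof}

\begin{theorem}\label{flex}
Let $\{g_i\}$ be a covering and transversal family of quadric charts on $X$, and let $G$ be the group generated by the attached actions. Then $G$ is transitive on $X_{\mathrm{reg}}$. In particular, $X$ is flexible.
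\end{theorem}
\begin{proof}
Orbits of a group generated by connected algebraic subgroups are locally closed \cite[Proposition 1.3]{AFKKZ}. Hence a $G$-orbit $O\subset X_{\mathrm{reg}}$ is a smooth equidimensional subvariety. The covering condition and Lemma \ref{span} give $\dim O\ge n-1$.

Assume that $\dim O=n-1$. By transversality some $g_j$ is nonconstant on a component of $O$. Choose $p\in O$ such that $g_j(p)\ne0$ and $d_pg_j$ does not vanish on $T_pO$. Then $T_pO$ contains the hyperplane $\ker d_pg_j$ and a vector outside it, contrary to the assumption. So all orbits in $X_{\mathrm{reg}}$ are open, and there is only one.
\end{proof}

\section{Boundary of degree 5}
Let $V\subset\PP^6$ be the smooth quintic del Pezzo threefold. It is a transversal linear section of the Grassmannian $\Gr(2,E)\subset\PP(\Lambda^2E)$, where $E=\K^5$, and $\Pic V$ is generated by the hyperplane class \cite[\S3.3]{IP}.

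\begin{theorem}\label{theo5}
For every smooth hyperplane section $S\subset V$ the threefold $X=V\setminus S$ is flexible.
\end{theorem}

We construct the charts in Section \ref{charts5} and check the hypotheses of Theorem \ref{flex} in Sections \ref{trans5} and \ref{cover5}.

\subsection{Charts}\label{charts5}
Let $\Omega_0\subset\Omega\subset\Lambda^2E^*$ be the spaces of linear forms vanishing on $V$ and on $S$. They have dimensions 3 and 4. Decomposable forms constitute a 6-dimensional subvariety of $\PP(\Lambda^2E^*)=\PP^9$, so $\Omega$ contains a nonzero decomposable form $\omega$. Let $C\subset E$ be its 3-dimensional kernel.

The hyperplane $\{\omega=0\}$ is tangent to the Grassmannian along the plane $\PP(\Lambda^2C)$. Since $S$ is smooth, this plane does not meet $V$. Therefore the restriction map $\Omega_0\to(\Lambda^2C)^*$ is an isomorphism. In particular, $\omega\notin\Omega_0$ and $S=V\cap\{\omega=0\}$.

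Fix a point $p\in X$. It is a 2-dimensional subspace $\langle e,f\rangle\subset E$ complementary to $C$. Identify $C$ with $\K^3$, and identify $\Lambda^2C$ with $\K^3$ by the cross product. We write bivectors as
\[
h\,e\wedge f+u\wedge f+e\wedge v+m,\qquad h\in\K,\quad u,v\in C,\quad m\in\Lambda^2C .
\]
Then $\omega$ is proportional to $h$, and the Pl\"ucker relations read
\begin{equation}\label{plucker}
hm=u\times v,\qquad m\cdot u=m\cdot v=0 .
\end{equation}
The forms in $\Omega_0$ vanish at $p$, so they do not involve $h$. By the previous paragraph they are spanned by the coordinates of $m-Au-Bv$ for some $3\times3$ matrices $A,B$. Thus $p$ is the origin of
\begin{equation}\label{eq5}
X=\{(u,v)\in\A^6\mid u\times v=Au+Bv\}.
\end{equation}

On $S$ we have $u\times v=0$, that is, $(u,v)=(sw,tw)$. So (\ref{plucker}) gives
\begin{equation}\label{eqS}
S=\{((s:t),[w])\in\PP^1\times\PP^2\mid w^T(sA+tB)w=0\}.
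\end{equation}
The first projection is a conic bundle $\pi_\omega\colon S\to\PP^1$. Its general fiber is smooth, so the form $w^T(sA+tB)w$ has rank 3 for all but finitely many $(s:t)$.

Take such a pair $(s,t)$ and choose $s',t'$ with $ts'-st'=1$. Substitute $u=s'y+sx$ and $v=t'y+tx$, so that $y=tu-sv$. Let $\widehat y$ denote the skew-symmetric matrix of the map $x\mapsto y\times x$. The equation in (\ref{eq5}) becomes
\[
(sA+tB-\widehat y\,)\,x=-(s'A+t'B)\,y .
\]
Hence $y\colon X\to\A^3$ is an isomorphism over the set where $g_{s,t}=\det(sA+tB-\widehat y\,)$ does not vanish. Put $M=sA+tB$. Since $\det\widehat y=0$ and $\adj\widehat y=yy^T$, we have
\begin{equation}\label{g5}
g_{s,t}=\det M-\tr(\adj(M)\,\widehat y\,)+y^TMy .
\end{equation}
So $g_{s,t}$ is a quadric chart. We use all these charts, for all choices of $\omega$ and $p$.

\subsection{Transversality condition}\label{trans5}
Fix $\omega$ and $p$, and suppose that all charts $g_{s,t}$ are constant on a surface $Z\subset X$. Let $\overline Z$ be its closure in $V$. The quadratic part of (\ref{g5}) vanishes at each point $((s_0:t_0),[w])$ of $\overline Z\cap S$. This means that
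\[
(ts_0-st_0)^2\,w^T(sA+tB)w=0
\]
for general $(s,t)$. Hence $[w]$ is a base point of the pencil of conics in (\ref{eqS}).

Since $S$ is irreducible, there are finitely many base points. Choose a line in $\PP^2$ avoiding them. Its preimage in $S$ is a complete curve disjoint from $\overline Z$. This is impossible, because $\overline Z$ is an ample divisor on $V$.

\subsection{Covering condition}\label{cover5}
Fix $p\in X$. By (\ref{g5}) we have $g_{s,t}(p)\ne0$ and $d_pg_{s,t}\ne0$ exactly when $sA+tB$ is invertible and not symmetric.

Let $\Sigma\subset S$ be the set of points joined to $p$ by a line in $V$. It does not depend on $\omega$. By (\ref{eq5}) it is given by $u\times v=0$ and $Au+Bv=0$, that is,
\[
\Sigma=\{((s:t),[w])\mid (sA+tB)w=0\}.
\]
In particular, $\Sigma$ is nonempty. It is also finite. Indeed, $\Sigma$ is cut out by quadrics in the plane $\PP(T_pX)=\{Au+Bv=0\}$. If it were infinite, it would contain a line or a conic, and $V$ would contain a surface of degree $\le2$. But the degree of any surface in $V$ is divisible by 5. It follows that $\det(sA+tB)$ is not identically zero.

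Call $\omega$ \emph{symmetric} if both $A$ and $B$ are symmetric. If $\omega$ is not symmetric, then a general chart $g_{s,t}$ has the required property at $p$. We show that $\Omega$ contains two non-proportional decomposable forms, and that they cannot both be symmetric.

Start with any decomposable $\omega\in\Omega$ and choose $w\ne0$ with $w^TAw=w^TBw=0$. The vectors $u'=-A^Tw$ and $v'=-B^Tw$ are orthogonal to $w$. Hence $u'\times v'=\kappa w$ for some $\kappa\in\K$. The form
\[
\omega'=\kappa h+w\cdot(m-Au-Bv)=\kappa h+u'\cdot u+v'\cdot v+w\cdot m
\]
lies in $\Omega$ and is not proportional to $\omega$. Its coefficients $(\kappa,u',v',w)$ satisfy (\ref{plucker}), so it is decomposable.

Suppose that $\omega$ and $\omega'$ are both symmetric, and take $z\in\Sigma$. By the description of $\Sigma$, the point $z$ is singular on a fiber of $\pi_\omega$ and on a fiber of $\pi_{\omega'}$. Lines on $S$ are $(-1)$-curves, so each of these fibers consists of two distinct lines through $z$. At most two lines of $S$ pass through $z$, since they lie in the tangent plane and $S$ is cut out by quadrics. Thus the two fibers coincide, and the two conic bundles have the same fibers.

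On the other hand, the fibers of $\pi_\omega$ determine $\omega$ up to a scalar. A point $((s:t),[w])\in S$ is a subspace of the form $\langle w,\,sf-te+c\rangle$ with $c\in C$. The subspaces in a smooth fiber therefore span the hyperplane $C+\K(sf-te)$ of $E$, and two such hyperplanes meet in $C=\ker\omega$. Hence $\omega'$ is proportional to $\omega$, a contradiction.

So our family of charts is covering, and Theorem \ref{theo5} follows from Theorem \ref{flex}.

\section{Boundaries of degree 4}
Let $n\ge3$, and let $q_1,q_2$ be quadratic forms defining a smooth complete intersection $S\subset\PP^{n+1}$. Let $f_1,f_2$ be arbitrary polynomials of degree 2 with quadratic parts $q_1,q_2$, and put
\[
X=\{f_1=f_2=0\}\subset\A^{n+2}.
\]
The homogenized equations define a complete intersection with the smooth hyperplane section $S$. It has finitely many singular points, hence it is normal and irreducible. So $X$ is an irreducible variety of dimension $n$ with ideal $(f_1,f_2)$.

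\begin{theorem}\label{theo4}
\begin{enumerate}
\item The variety $X$ is flexible.
\item For every smooth quadric $Q\subset\PP^{n+1}$ containing $S$ the variety $Q\setminus S$ is flexible.
\end{enumerate}
\end{theorem}

Part (1) is proved in Sections \ref{charts4}--\ref{cover4}, and part (2) in Section \ref{quot}.

\subsection{Charts}\label{charts4}
Let $L=\langle e_1,e_2\rangle\subset\K^{n+2}$ be a plane on which $q_1$ and $q_2$ vanish. Then
\[
f_k(z+x_1e_1+x_2e_2)=f_k(z)+x_1\partial_{e_1}f_k(z)+x_2\partial_{e_2}f_k(z),\qquad k=1,2 .
\]
The entries of the matrix $A_L=(\partial_{e_j}f_k)_{k,j}$ are affine functions on $\K^{n+2}/L\cong\A^n$. Put $g_L=\det A_L$. The projection $X\to\K^{n+2}/L$ is an isomorphism over $\{g_L\ne0\}$.

Let $W$ be the image of the linear part of $A_L$ in the space of $2\times2$ matrices. Suppose that a functional of rank one, $M\mapsto t^TMx$, vanishes on $W$. Then $x_1e_1+x_2e_2$ lies in the radical of $t_1q_1+t_2q_2$ and gives a singular point of $S$. So all nonzero elements of the annihilator of $W$ have rank 2, and this annihilator has dimension $\le1$. Thus $W$ is either the whole matrix space or $\{M\mid\tr(PM)=0\}$ with $P$ invertible. The determinant has rank 4 or 3 on $W$, respectively. Hence $g_L$ is a quadric chart. We use the charts $g_L$ for all $L$.

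We now write down some of them on a slice through a given point $p\in X$. Take a general 5-dimensional subspace $E\subset\K^{n+2}$. Then $S\cap\PP(E)$ is a smooth intersection of two quadrics in $\PP^4$. Such a pencil of quadrics can be diagonalized with distinct eigenvalues \cite[Proposition 2.1]{R}. We may replace $f_1,f_2$ by another basis of their span, since this multiplies each $g_L$ by a nonzero constant. So in suitable coordinates on $p+E$ centered at $p$ we have
\[
\begin{pmatrix}f_1\\ f_2\end{pmatrix}=\sum_{i=1}^5\Bigl(\frac12z_i^2u_i+z_ib_i\Bigr),\qquad u_i=\begin{pmatrix}1\\ a_i\end{pmatrix},\quad b_i\in\K^2,
\]
with distinct $a_i$. If $p\in X_{\mathrm{reg}}$, then the $b_i$ span $\K^2$, because $E$ is general.

Choose $c_i$ with $c_i^2=\prod_{j\ne i}(a_i-a_j)^{-1}$. By Lagrange interpolation $\sum_ic_i^2a_i^r=0$ for $0\le r\le3$. Hence for each $\varepsilon\in\{\pm1\}^5$ the vectors $e_1=(\varepsilon_ic_i)_i$ and $e_2=(\varepsilon_ic_ia_i)_i$ span a plane $L\subset E$ as above. On $p+E$ the matrix $A_L$ equals
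\begin{equation}\label{A4}
A_\varepsilon(z)=\sum_{i=1}^5\varepsilon_ic_i\,(z_iu_i+b_i)\,u_i^T .
\end{equation}
Write $[\cdot,\cdot]$ for the determinant of two vectors. The Cauchy--Binet formula gives
\begin{equation}\label{g4}
g_\varepsilon(z)=\det A_\varepsilon(z)=\sum_{i<j}\varepsilon_i\varepsilon_j\,c_ic_j(a_j-a_i)\,[z_iu_i+b_i,\,z_ju_j+b_j].
\end{equation}
Note that the functions $\varepsilon_i\varepsilon_j$, $i<j$, on $\{\pm1\}^5$ are linearly independent.

\subsection{Transversality condition}
Suppose that all $g_L$ are constant on an irreducible hypersurface $Z\subset X$. Take $p\in Z$ and a slice as above. Then $Z'=Z\cap(p+E)$ has dimension $\ge2$. By (\ref{g4}) all functions $[z_iu_i+b_i,z_ju_j+b_j]$ are constant on $Z'$. Their quadratic parts are $(a_j-a_i)z_iz_j$. So a point of $Z'$ at infinity has only one nonzero coordinate, and there are at most five such points. This gives $\dim Z'\le1$, a contradiction.

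\subsection{Covering condition}\label{cover4}
Let $p\in X_{\mathrm{reg}}$ and put $A_\varepsilon=A_\varepsilon(0)$. By (\ref{A4}),
\[
\frac{\partial g_\varepsilon}{\partial z_i}(0)=\varepsilon_ic_i\,u_i^T\adj(A_\varepsilon)\,u_i .
\]
The $u_i$ are pairwise non-proportional. So these five derivatives vanish simultaneously only if $\adj(A_\varepsilon)$, and hence $A_\varepsilon$, is skew-symmetric. It suffices to find $\varepsilon$ such that $A_\varepsilon$ is invertible and not skew-symmetric.

Assume that there is no such $\varepsilon$. Since the $b_i$ span $\K^2$, formula (\ref{g4}) shows that some $A_\varepsilon$ is invertible. After changing the signs of the $c_i$ we may assume that it is $J=\sum_ic_ib_iu_i^T$. Then $J$ is skew-symmetric, and every skew-symmetric $2\times2$ matrix is a multiple of $J$. Put $N_i=c_iJ^{-1}b_iu_i^T$. These matrices have rank $\le1$, their sum is the identity matrix $I$, and every signed sum $\sum_i\varepsilon_iN_i$ is singular or scalar.

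Let $N_i\ne0$. The matrix $I-2N_i$ is not scalar, so it is singular, and $\tr N_i=\frac12$. Let $N_j\ne0$ for another index $j$. The matrix $I-2N_i-2N_j$ has trace zero, so it is singular even if it is scalar. Thus
\[
0=\det(I-2N_i-2N_j)=1-2+4\bigl(\tfrac14-\tr(N_iN_j)\bigr)=-4\tr(N_iN_j).
\]
Summing over all indices, we obtain
\[
\tfrac12=\tr N_i=\sum_{j=1}^5\tr(N_iN_j)=\tr(N_i^2)=(\tr N_i)^2=\tfrac14 .
\]
This contradiction shows that the family $\{g_L\}$ is covering. Theorem \ref{flex} now gives part (1) of Theorem \ref{theo4}.

\subsection{Complements in a quadric}\label{quot}
We may assume that $Q=\{q_1=0\}$. Take $f_1=q_1$ and $f_2=q_2-1$. The involution $z\mapsto-z$ acts freely on $X$ with quotient $Q\setminus S$. In particular, $X$ is smooth.

Each $g_L$ is now a homogeneous quadratic form on the vector space $\K^{n+2}/L$. So the vector fields $\delta_{e,w}$ are linear, and all attached actions commute with the involution. They descend to $\G_a$-actions on $Q\setminus S$. The group they generate is transitive on $X$ by Theorem \ref{flex}, hence also on $Q\setminus S$. By Theorem \ref{afkkz} this proves part (2).

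\section{The remaining degrees}
We finish the proof of Theorem \ref{main}. The threefold $V$ is Fano, so $\Pic V=\ZZ H$ with $H$ ample. Write $-K_V\sim rH$ and $S\sim sH$. Then $1\le s<r$ and $K_S^2=(r-s)^2sH^3$. A smooth Fano threefold of Picard number one and index $r\ge2$ is $\PP^3$, a quadric $Q\subset\PP^4$, or a del Pezzo threefold $V_d$ with $r=2$ and $H^3=d\le5$, see \cite[Chapter 3]{IP}. Here $V_4$ is an intersection of two quadrics in $\PP^5$. We get the following list.
\[
\begin{array}{c|cccccc}
V&\PP^3&\PP^3&\PP^3&Q&Q&V_d\\ \hline
s&1&2&3&1&2&1\\
K_S^2&9&8&3&8&4&d
\end{array}
\]

If $K_S^2\ge8$, then $X$ is one of the groups $\G_a^3$, $\mathrm{PGL}_2$, $\mathrm{SL}_2$. Each is generated by its $\G_a$-subgroups, so $X$ is flexible. Degree 5 is covered by Theorem \ref{theo5}, and the two families of degree 4 by Theorem \ref{theo4}.

Let $K_S^2\le3$. We recall the standard reduction to the cone. The algebra $\K[X]$ is filtered by the subspaces $H^0(V,kS)$. By Kodaira vanishing the associated graded algebra is
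\[
R=\bigoplus_{k\ge0}H^0(S,kN),\qquad N=S|_S .
\]
Since $R$ is finitely generated, a nonzero locally nilpotent derivation of $\K[X]$ has finite degree and induces a nonzero locally nilpotent derivation of $R$. By the criterion of \cite{KPZ2}, a nontrivial $\G_a$-action on $\Spec R$ yields an effective $\QQ$-divisor $D\sim_\QQ N$ such that $S\setminus\supp D\cong Z\times\A^1$ for some curve $Z$. The class $N$ is a positive rational multiple of $-K_S$. But on a smooth del Pezzo surface of degree $\le3$ no effective $\QQ$-divisor $\QQ$-linearly equivalent to $-K_S$ has such a complement, see \cite{CPW} for degree 3 and \cite{KPZ3} for degrees 1 and 2. Hence $\SAut X$ is trivial, and Theorem \ref{main} is proved.

The absence of $\G_a$-actions does not rule out algebraic ellipticity. In particular, our results do not decide whether the complement of a smooth cubic surface in $\PP^3$ is algebraically elliptic, which is the first case of \cite[Question 2]{X}.

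\end{document}
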